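\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\Id{\operatorname{Id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\err{\operatorname{err}}
\newcommand\vol{\operatorname{vol}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ch{\operatorname{ch}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Remainders for Szeg\H o kernels]
{Optimal remainders for Szeg\H o kernels\\ on local line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

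\begin{abstract}
On any compact symplectic manifold Melrose obtained a star product from a
Szeg\H o kernel which takes values in a local line bundle, is supported
within distance $\epsilon$ of the diagonal and is idempotent up to a
smoothing error. We find the true order of this error. For any $a<\frac14$
and small $\epsilon,$ every such kernel can be corrected, without changing
the star product, so that the $k$th Fourier coefficient of the error is
$O(\exp(-a\epsilon^2k)).$ No choice makes it smaller than
$\exp(-20\epsilon^2k)$ for large $k;$ in particular the error cannot be
removed. The corrected kernels are truncations of a single kernel with
Gaussian decay of rate $a,$ and for this rate the threshold $\frac14$ is
sharp on every compact symplectic manifold. No integrality, integrability
or analyticity is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

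Let $(M,\omega)$ be a compact symplectic manifold. When $[\omega/2\pi]$ is
integral, Guillemin \cite{Gu}, building on \cite{BG}, produced a star
product on $M$ by compressing operators to the range of a Szeg\H o projector
on the prequantum circle bundle. Melrose \cite{Me} removed the integrality
assumption. He replaced the line bundle by a local line bundle, which exists
only near the diagonal of $M^2,$ and worked with kernels supported there. For
each small $\epsilon>0$ his theorem provides a Szeg\H o kernel $P,$ supported
where $d(x,y)<\epsilon,$ whose Fourier coefficients in the circle variable
satisfy
\begin{equation}
\err_k(P):=\sup_{M^2}|P_k\circ P_k-P_k|=O(k^{-\infty}).
\label{err}\end{equation}
The Toeplitz algebroid of $P$ then induces the star product. Cren, Lescure and
Mohsen \cite{CLM} have extended the construction to symplectic Lie
algebroids, again with a projector modulo smoothing operators.

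Here we determine how far \eqref{err} can be improved. Distance is measured in
the metric of the almost complex structure which defines the symbol of $P.$
For any $a<\frac14$ and all small $\epsilon,$ any Szeg\H o kernel can be changed
by a smoothing kernel so that it is supported where $d<\epsilon$ and
\begin{equation}
e^{-20\epsilon^2k}\le\err_k(P)\le e^{-a\epsilon^2k}
\quad\text{for all large }k.
\label{main1}\end{equation}
The lower bound holds for \emph{every} Szeg\H o kernel with this support. So
the error can be made real analytic in the circle variable, but it is never
zero, even for integral $\omega.$ The kernels in the upper bound are
obtained by cutting off a single kernel, with exponentially small error,
which satisfies
\begin{equation}
|P_k(x,y)|\le\exp\left(-ak\,d(x,y)^2+o(k)\right).
\label{main2}\end{equation}
For \eqref{main2} we find the sharp constant: it can be achieved for every
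$a<\frac14$ and for no $a>\frac14,$ whatever the manifold. These statements
are Theorems~\ref{upper} and \ref{lower}, and Theorem~\ref{final} restates
them for the Toeplitz algebroid. We do not determine the best constant in
\eqref{main1}, where the kernel may depend arbitrarily on $\epsilon,$ and we
treat only compact manifolds.

Exponentially small remainders are known for Bergman kernels of real analytic
K\"ahler metrics, by work of Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV}
and of Deleporte \cite{De}. For smooth metrics the Bergman kernel need not be
exponentially small off the diagonal, as Christ showed in \cite{Chr}, so the
freedom to add a smoothing kernel is essential. Our construction uses
complex scaling. That analyticity yields Gaussian decay in a magnetic field
goes back to Erd\H os \cite{Er} and Nakamura \cite{Na}.

The results closest to the lower bounds concern lattice models of the Hall
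effect. A projector of finite range has vanishing Hall conductance
(\cite{CMST}, \cite{BK}, \cite{KF}, \cite{SR}), and Bezrukavnikov and Kapustin
\cite{BK} also exclude superexponential decay for Chern bands of periodic
Hamiltonians of finite range. These statements are qualitative and concern exact
projectors. Like them we use twisting by complex flat connections. The
quantitative input is that a holomorphic bundle on $(\bbC^*)^2$ with non-zero
Chern class has growth of order at least two, in the spirit of \cite{CG}. Since
$M$ may be simply connected, and the $P_k$ are not operators, we first pull the
kernel back along a suitable immersion. This is a form of Kirby's torus
trick, which Hastings \cite{Ha} introduced for lattice systems.

\section{Szeg\H o kernels}\label{S.kernels}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of
dimension $2n\ge2$ and $J$ is a smooth compatible almost complex
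structure. Let $d$ be the distance of $g=\omega(\cdot,J\cdot)$ and set
$B_\epsilon=\{d<\epsilon\}\subset M^2.$ Functions are integrated against
$\omega^n/n!.$

Let $\cL$ be the Hermitian local line bundle with multiplicative connection
of curvature $\omega$ constructed in \cite{Me}. Parallel transport along short
geodesics trivializes $\cL,$ and the product of kernels with values in
$\cL^k$ becomes
\begin{equation}
(A_k\circ A'_k)(x,z)=\int_MA_k(x,y)A'_k(y,z)e^{ik\Omega(x,y,z)}dy.
\label{product}\end{equation}
Here $\Omega(x,y,z)$ is the integral of $\omega$ over a small geodesic
triangle with vertices in the order $z,y,x.$ The reader may take
\eqref{product} as a definition. The product is defined and associative if
the supports are close enough to the diagonal, as we always assume. The
adjoint is $A_k^*(x,y)=\overline{A_k(y,x)}.$ Wherever $\omega=d\alpha,$ the
substitution
\begin{equation}
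A_k(x,y)\longmapsto A_k(x,y)\exp\Bigl(ik\int_y^x\alpha\Bigr),
\label{gauge}\end{equation}
with the integral along the short geodesic, turns \eqref{product} into the
ordinary composition of operators.

By a \emph{kernel} we mean a sequence $A=(A_k)_{k\ge1}$ of smooth
functions, supported in a fixed small $B_\epsilon,$ each of whose $C^m$
norms is bounded by some power of $k.$ It is \emph{negligible} if
$\sup|A_k|=O(k^{-\infty})$ and \emph{exponentially small} if
$\sup|A_k|=O(e^{-ck})$ for some $c>0.$ The choice of norm does not matter.

\begin{lemma}\label{interp} Let $A_k$ be smooth functions on an open set
$V\times V'\subset\bbR^{2n}\times\bbR^{2n},$ with each derivative locally
bounded by a power of $k.$ If the norm of $A_k:L^2(V')\to L^2(V)$ is
$O(k^{-\infty}),$ or $O(e^{-ck}),$ then every derivative of $A_k$ is locally
$O(k^{-\infty}),$ or respectively $O(e^{-c'k})$ for all $c'<c.$
\end{lemma}

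\begin{proof} Convolve in both variables with a mollifier of width $t$ whose
moments of orders $1,\dots,m-1$ vanish. On compact sets this gives
$|\partial^\nu A_k|\le Ct^{-2n-|\nu|}\|A_k\|+Ct^mk^N,$ with $N$ depending on
$\nu$ and $m.$ In the first case let $t$ be a large negative power of $k.$ In
the second take $t=e^{-\eta k}$ with $\eta$ small, and then $m$ large.
\end{proof}

Let $\cA$ be the space of kernels with
$|A_k|\le C_Nk^n(1+\sqrt k\,d)^{-N}$ for all $N.$

\begin{definition}\label{szego} A \emph{Szeg\H o kernel} is a kernel $P$ such
that $P\circ P-P$ is negligible and, for all $N,$
\begin{equation}
\bigl|P_k-(k/2\pi)^ne^{-kd^2/4}\bigr|\le C_Nk^{n-\frac12}(1+\sqrt k\,d)^{-N}.
\label{symbol}\end{equation}
A kernel $P$ has \emph{Gaussian rate} $a$ if for each $\gamma>0$ there is a
constant $C_\gamma$ with $|P_k|\le C_\gamma\exp(\gamma k-akd^2)$ on $M^2,$ for
all $k.$
\end{definition}

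In \cite{Me} the projector is an invariant Heisenberg kernel on the circle
bundle of $\cL,$ lying in the upper Hermite ideal. Its Fourier coefficients
are negligible as $k\to-\infty.$ For $k>0$ they satisfy \eqref{symbol},
which expresses that the principal symbol is the projection onto the ground
state of the harmonic oscillator of $J.$ Negligible kernels are the Fourier
coefficients of smoothing kernels. So our starting point is the following.

\begin{theorem}\label{melrose} (Melrose \cite{Me}) For each small
$\epsilon>0$ the invariant Heisenberg algebroid of $\cL$ contains a Szeg\H o
kernel supported in $B_\epsilon.$ Modulo smoothing kernels, its Toeplitz
algebroid is a star algebra on $M.$
\end{theorem}

Until the last section only Definition~\ref{szego} is used. We often suppress
the index $k.$

\section{Exact conjugation}

Every element of $\cA$ differs by a negligible kernel from one supported
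where $d\le k^{-1/4}.$ The quotient $\bar\cA$ of $\cA$ by the negligible
kernels is therefore an algebra. It carries the submultiplicative seminorm
\begin{equation*}
\|A\|_S=\limsup_{k\to\infty}\max\Bigl\{\sup_x\int|A_k(x,y)|dy,\
\sup_y\int|A_k(x,y)|dx\Bigr\}.
\end{equation*}
If $\|A\|_S<r$ then for large $k$ all powers which are defined satisfy
\begin{equation}
|A^m|\le C_Nm^{N+1}r^{m-1}k^n(1+\sqrt k\,d)^{-N}.
\label{powers}\end{equation}
Indeed one of the $m$ steps from $x$ to $y$ has length at least $d(x,y)/m;$
use the pointwise bound for that factor and integrate the others. Each
derivative of $A^m$ is bounded by $r^m$ times a power of $k,$ as is seen by
writing $A^m=A\circ A^{m-2}\circ A.$

Suppose that $f$ is a power series with radius of convergence greater than
$\|A\|_S.$ Define $f(A)\in f(0)\Id+\bar\cA$ by taking a representative
supported where $d\le k^{-1/4}$ and summing the terms of degree at most
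$k^{1/8}.$ Near any point this differs negligibly from the operator
$f(\chi A\chi)$ formed using \eqref{gauge}, where $0\le\chi\le1$ is a cutoff
in a small ball, equal to $1$ near the point. So $f(A)$ is well defined and the
usual rules of the functional calculus hold for small elements of $\bar\cA.$

\begin{proposition}\label{conj} There is $\eta_0>0,$ depending only on $n,$
with the following property. Let $P$ be a Szeg\H o kernel and let $Q\in\cA$
be idempotent in $\bar\cA,$ with $\|P-Q\|_S<\eta_0.$ Then there are
$U,U'\in\Id+\cA,$ with supports shrinking to the diagonal as $k\to\infty,$
such that
\begin{equation*}
U\circ U'=U'\circ U=\Id\text{ exactly, and }U\circ Q\circ U'-P\text{ is
negligible.}
\end{equation*}
If $P$ and $Q$ are self-adjoint one can take $U'=U^*.$
\end{proposition}

\begin{proof} Work first in $\bar\cA,$ with the identity adjoined. Since
$\|P\|_S=2^n,$ the element $v=(2P-1)(2Q-1)$ is close to $1.$ Conjugation by
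$2Q-1$ inverts $v,$ so $b=\frac12\log v$ anticommutes with $2Q-1.$ Hence
$e^b(2Q-1)e^{-b}=v(2Q-1)=2P-1.$

We now break $e^b$ into local factors, much as one approximates a quantum
evolution by a circuit \cite{Os}. Fix $r>0.$ The open stars in the
barycentric subdivision of a fine triangulation give a cover
$O_0,\dots,O_{2n}$ of $M,$ each $O_j$ being a disjoint union of open sets of
diameter less than $r/(2n+1).$ Let $0=\rho_{-1},\rho_0,\dots,\rho_{2n}=1$ be
the partial sums of a subordinate partition of unity and put
\begin{equation*}
b_j=\tfrac12(\rho_jb+b\rho_j),\quad c_j=\log(e^{-b_{j-1}}e^{b_j}),\quad
\text{so that }e^b=e^{c_0}\cdots e^{c_{2n}}.
\end{equation*}
Since $b_j$ and $b_{j-1}$ agree away from a compact subset of $O_j,$ the class
$c_j$ has a representative $C_j$ supported in the union of the squares of the
pieces of $O_j.$ On each piece $C_j$ is an operator, by \eqref{gauge}. The full
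series $\exp(\pm C_j)$ are thus exact inverses which act within the pieces, and
they lie in $\Id+\cA$ by \eqref{powers}. Their products give exactly inverse
representatives $U^{(r)}$ and $U'^{(r)}$ of $e^{\pm b},$ supported in $B_r.$

For different $r$ these representatives differ by negligible kernels. So we
may let $r=r(k)$ tend to $0,$ through a fixed sequence, slowly enough that
the result still represents $e^{\pm b}.$ In the self-adjoint case $b,$ $b_j$
and $c_j$ are skew-adjoint, and we choose $C_j$ skew-adjoint.
\end{proof}

\section{Complex scaling}

By Proposition~\ref{conj} it suffices to construct one good kernel, for a
nearby almost complex structure. We use the lowest Landau level of a magnetic
Laplacian with analytic coefficients.

If $\beta$ is a real 1-form on $\bbR^{2n},$ set $\nabla=d-ik\beta.$ Let
$\cH^2$ be the Sobolev space whose norm controls, in $L^2,$ up to two of the
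derivatives $k^{-1/2}\nabla_j.$ The patching argument in the next lemma is
familiar in the self-adjoint case, see \cite{FT} and \cite{Cha}.

\begin{lemma}\label{patch} Let
$K=-k^{-1}\bigl(\sum b^{jl}\nabla_j\nabla_l+\sum c^j\nabla_j\bigr).$ Suppose
that the complex symmetric matrix $b,$ the complex vector $c$ and the matrix
$\sigma$ of $d\beta$ are smooth, independent of $k$ and constant outside a
compact set, and that $\Re b>0$ and $(b\sigma)^2=-1.$ Then for
$|\lambda-n|=1$ and large $k,$ the operator $K-\lambda:\cH^2\to L^2$ has a
uniformly bounded inverse.
\end{lemma}

\begin{proof} Suppose first that $b$ and $\sigma$ are constant and $c=0.$ By
scaling we can take $k=1.$ As $\sigma$ is non-degenerate, the Stone--von
Neumann theorem identifies $K$ with a multiple of the Weyl quantization of a
quadratic form. This form has positive definite real part and its Hamilton
map is similar to $\pm b\sigma,$ so has eigenvalues $\pm i.$ Sj\"ostrand's
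theorem on elliptic quadratic operators \cite[\S3]{Sj} states that if
$\pm i\kappa_j,$ $\Re\kappa_j>0,$ are the eigenvalues of the Hamilton map then
the spectrum, on the domain of the harmonic oscillator, consists of the sums
$\sum(2m_j+1)\kappa_j$ with integers $m_j\ge0.$ Here it is
$\{n,n+2,\dots\}.$ The inverse is bounded uniformly for $(b,\sigma,\lambda)$ in
a compact set, since $\sigma$ can locally be normalized by a linear change of
variables depending continuously on it.

In general take a partition of unity $\sum\theta_\nu^2=1$ made of translates
of one function, at scale $k^{-3/8},$ with centres $x_\nu.$ Let $K_\nu$ be the
operator just discussed, with $b$ and $\sigma$ frozen at $x_\nu$ and with a
potential agreeing with $\beta$ up to a term vanishing to second order
there. Between the corresponding spaces $\cH^2$ and $L^2,$
\begin{equation*}
(K-K_\nu)\theta_\nu=O(k^{-1/4}),\quad[K_\nu,\theta_\nu]=O(k^{-1/8}).
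\end{equation*}
The supports have bounded overlap, so
\begin{equation}
R=\sum_\nu\theta_\nu(K_\nu-\lambda)^{-1}\theta_\nu
\label{parametrix}\end{equation}
is uniformly bounded from $L^2$ to $\cH^2$ and
$(K-\lambda)R=1+O(k^{-1/8}).$ Summing the estimates for the $\theta_\nu u$
gives $\|u\|_{\cH^2}\le C\|(K-\lambda)u\|+Ck^{-1/8}\|u\|_{\cH^2},$ hence
injectivity.
\end{proof}

Now let $\omega$ be the standard form on $\bbR^{2n}$ and take
$\nabla=d-ik\alpha$ with $\alpha=\frac12\omega(x,dx).$ Fix $0<s<1$ and
$\rho>0.$ Let $h$ be a smooth metric compatible with $\omega,$ constant outside
a compact set. Assume that the matrix $h^{-1}$ extends holomorphically from
$|x|<2\rho$ to the set $|\Re z|,|\Im z|<2\rho,$ where it satisfies
\begin{equation}
\|h^{-1}(z)-1\|<\tfrac12(1-s^2).
\label{nearflat}\end{equation}
Lemma~\ref{patch} applies to the self-adjoint operator
$H=-k^{-1}\sum\nabla_jh^{jl}\nabla_l.$

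\begin{proposition}\label{agmon} Let $|y|<\rho,$ $0<r_0<r_1\le\rho$ and
$s'<s.$ If $f$ is supported in $|x-y|\le r_0$ then, for $|\lambda-n|=1$ and
large $k,$
\begin{equation*}
\|(H-\lambda)^{-1}f\|_{\cH^2(|x-y|>r_1)}\le Ce^{-s'k(r_1-r_0)^2/4}\|f\|.
\end{equation*}
\end{proposition}

\begin{proof} Let $\psi$ be a smooth function of $r=|x-y|,$ zero for $r\le r_0,$
with $\psi'$ compactly supported in $(r_0,r_1)$ and $|\psi''|\le s.$ Its
Hessian has eigenvalues $\psi''$ and $\psi'/r,$ so has norm at most $s.$
Taking $\psi'$ close to $s\min(r-r_0,r_1-r)$ we arrange that
$\psi\ge s'(r_1-r_0)^2/4$ for $r\ge r_1.$ Define $Y$ by
$\omega(Y,\cdot)=d\psi$ and consider the totally real embeddings
\begin{equation*}
F_t(x)=x+itY(x),\quad0\le t\le1.
\end{equation*}
Let $H_t$ be the restriction of the holomorphic extension of $H$ to the image
of $F_t,$ pulled back to $\bbR^{2n}.$ Off the support of $Y$ it is just $H.$ It
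has the form in Lemma~\ref{patch}, with the complex potential $F_t^*\alpha$ and
\begin{equation*}
b=(dF_t)^{-1}h^{-1}(F_t)(dF_t)^{-T}.
\end{equation*}
If $\xi$ is real then $\xi'=(dF_t)^{-T}\xi$ satisfies
$\Im\xi'=-t(dY)^T\Re\xi',$ so $|\Im\xi'|\le s|\Re\xi'|$ and
$\Re(\xi'\cdot\xi')\ge\frac{1-s^2}{1+s^2}|\xi'|^2.$ By \eqref{nearflat},
$\Re b>0.$ In particular every $H_t$ is elliptic.

The deformation lemma of Sj\"ostrand and Zworski \cite[\S3]{SZ} states that a
solution of a homogeneous equation with holomorphic coefficients continues
analytically along a compactly supported deformation through totally real
embeddings on which the operator is elliptic. Apply it to
$u=(H-\lambda)^{-1}f$ on $r_0<r<r_1.$ It gives $u_1,$ equal to $u$ off the
support of $Y$ and smooth near it, with $(H_1-\lambda)u_1=f.$

Direct computation shows that
\begin{equation*}
F_1^*\alpha=\beta+i\,dW,\quad\beta=\alpha-\tfrac12\omega(Y,dY),\quad
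W=\psi+\tfrac12\omega(x,Y).
\end{equation*}
So $K=e^{kW}H_1e^{-kW}$ has the real potential $\beta,$ and
$d\beta=F_1^*\omega.$ The matrix $b\sigma$ is therefore similar to
$h^{-1}(F_1)\omega,$ whose square is $-1$ by analytic continuation.
Lemma~\ref{patch} now gives
$\|e^{kW}u_1\|_{\cH^2}\le C\|e^{kW}f\|=C\|f\|.$ For $r>r_1$ we have $u_1=u,$
$\beta=\alpha$ and $W=\psi,$ a constant, and the estimate follows.
\end{proof}

Let $\Pi$ be the spectral projector of $H$ for the disc $|\lambda-n|<1.$

\begin{lemma}\label{landau} Each derivative of the kernel of $\Pi$ is locally
bounded by a power of $k,$ and $|\Pi(x,y)|\le Ck^ne^{-c\sqrt k|x-y|}$ for some
$c>0.$ If $y=x+v/\sqrt k$ then, locally uniformly in $x$ and $v,$
\begin{equation*}
k^{-n}\Pi(x,y)\exp\Bigl(-ik\int_y^x\alpha\Bigr)\longrightarrow
(2\pi)^{-n}e^{-h_x(v,v)/4}.
\end{equation*}
\end{lemma}

\begin{proof} Conjugation by $e^{\sqrt k\,w\cdot x}$ changes $H$ by an operator
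of norm $O(|w|)$ from $\cH^2$ to $L^2.$ So for small $w$ the conjugates $H_w$
and $\Pi_w$ have $H_w^m\Pi_w$ uniformly bounded, for each $m.$ Elliptic
estimates on balls of radius $k^{-1/2},$ in the gauge centred on the ball, show
that $\Pi_w$ and $\Pi_w^*$ have norm $O(k^{n/2})$ from $L^2$ to $L^\infty,$
and that each derivative costs a factor $k^{1/2}.$ Since $\Pi_w=\Pi_w^2$ this
proves the first sentence. It also shows that the kernels, rescaled about $x$
in this gauge, are locally bounded in $C^1.$

For constant $h$ the stated limit is the exact formula for the lowest Landau
level. Integrating \eqref{parametrix} in $\lambda$ gives
$\Pi=\sum\theta_\nu\Pi_\nu\theta_\nu+O(k^{-1/8})$ in norm, where $\Pi_\nu$ is
the projector for the constant metric $h_{x_\nu}.$ So on bounded sets the
rescaled kernels converge in operator norm to the kernel for $h_x.$ The $C^1$
bound makes the convergence uniform.
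\end{proof}

\begin{theorem}\label{upper} For each $0<a<\frac14$ there is $\epsilon_a>0,$
depending only on $(M,\omega,J)$ and $a,$ such that the following holds for
every Szeg\H o kernel $P.$
\begin{enumerate}
\item There is a Szeg\H o kernel $\tilde P$ of Gaussian rate $a$ with
$\tilde P-P$ negligible and $\tilde P\circ\tilde P-\tilde P$ exponentially
small.
\item For $0<\epsilon<\epsilon_a$ a smooth truncation $P^\epsilon$ of
$\tilde P$ is supported in $B_\epsilon,$ differs negligibly from $P$ and
satisfies
$\|P^\epsilon_k\circ P^\epsilon_k-P^\epsilon_k\|_{C^m}=o(e^{-a\epsilon^2k})$
for all $m.$
\end{enumerate}
If $P$ is self-adjoint then so are $\tilde P$ and $P^\epsilon.$
\end{theorem}

\begin{proof} Fix $a<a_1<s/4<\frac14.$ By \cite{KL}, $M$ has a real analytic
structure in which $\omega$ is analytic. Analytic metrics are dense, so polar
decomposition gives an analytic metric $g',$ compatible with $\omega$ and as
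close to $g$ in $C^0$ as we wish. About each point take an analytic Darboux
chart with $g'$ Euclidean at the origin. For small $\rho,$ the restriction of
$g'$ to $|x|<2\rho$ extends to a metric $h$ as above, and the ratio of $d$ to
the Euclidean distance is close to $1$ there. Choose finitely many such charts
and a partition of unity $\phi_i$ supported in the balls $|x|<\rho_i/2.$ Let
$\Pi_i$ be the corresponding projectors, regarded near the diagonal as
functions on $M^2$ through \eqref{gauge}.

We claim that $\Pi_i-\Pi_j$ is exponentially small near $(x_0,x_0)$ if $x_0$
lies in the balls of radius $\rho_i$ and $\rho_j$ of both charts. Near $x_0$ a
change of gauge identifies $H_i$ with $H_j,$ since both are the magnetic
Laplacian of $g'.$ Take a cutoff $\theta$ there, equal to $1$ near $x_0,$ and
a cutoff $\chi$ in a much smaller ball about $x_0.$ The resolvents satisfy
\begin{equation*}
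\theta R_i\chi-R_j\chi=R_j[H_i,\theta]R_i\chi,
\end{equation*}
and the right side is exponentially small by Proposition~\ref{agmon}.
Integration in $\lambda$ and Lemma~\ref{interp} prove the claim.

Let $\kappa$ be a symmetric cutoff supported in $B_r$ and equal to $1$ on
$B_{r/2}.$ Define $Q$ to be the self-adjoint part of
$\kappa(x,y)\sum_i\phi_i(x)\Pi_i(x,y).$ If $r$ is small then, by the claim,
compactness and Proposition~\ref{agmon}, the operator $Q-\Pi_i$ is
exponentially small on functions supported within $2r$ of the support of
$\phi_i.$ From
\begin{equation*}
Q^2-Q=(Q-\Pi_i)Q+(\Pi_i-1)(Q-\Pi_i)
\end{equation*}
and Lemma~\ref{interp} we get $\err_k(Q)=O(e^{-ck}),$ with $c>0$ independent of
$P.$

Apply Proposition~\ref{agmon} with $r_0$ small and $r_1$ just below $|x-y|,$ and
then Lemma~\ref{interp}. This shows that $\Pi_i=O(e^{-a_1kd^2})$ near each
relevant pair $x\ne y.$ Close to the diagonal we have the bound $Ck^n.$ By
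compactness $Q$ has Gaussian rate $a_1.$ Lemma~\ref{landau} shows that $Q\in\cA$
and that $\|Q-(k/2\pi)^ne^{-kd'^2/4}\|_S=0,$ where $d'$ is the distance of
$g'.$ So $\|P-Q\|_S<\eta_0$ if $g'$ is close enough to $g.$

Set $\tilde P=U\circ Q\circ U'$ as in Proposition~\ref{conj}. Because $U$ and
$U'$ are exact inverses, $\err_k(\tilde P)=O(e^{-ck}).$ Because their supports
shrink to the diagonal, $\tilde P$ still has Gaussian rate $a_1.$ This proves
(1). For (2) choose $a<a_2<a_1$ and multiply $\tilde P$ by a symmetric cutoff
in $B_\epsilon$ equal to $1$ where $a_1d^2\le a_2\epsilon^2.$ The change is
$O(e^{\gamma k-a_2\epsilon^2k})$ for every $\gamma>0.$ If $a_2\epsilon^2<c$ the
error of $P^\epsilon$ has the same bound, and Lemma~\ref{interp} gives the
derivatives.
\end{proof}

\section{Holomorphic families of idempotents}

We turn to the lower bounds. Let $\cM$ be a von Neumann algebra with a
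faithful normal semifinite trace $\tau.$ Write $\|T\|_2^2=\tau(T^*T),$ and let
$\rk T$ be the trace of the projection onto the closure of the range of $T.$
Suppose that $\bbR^2$ acts by trace preserving $*$-automorphisms $\sigma_q,$
and let $\delta_j=-i\partial_{q_j}\sigma_q|_{q=0}.$ If $e$ is an idempotent of
finite rank and $\sigma_q(e)$ is smooth in norm, put
\begin{equation*}
\ch(e)=\tau(e[\delta_1e,\delta_2e]).
\end{equation*}
Nearby idempotents are similar, so a smooth family of such idempotents has
constant rank and is smooth in the trace norm. Along it $\ch$ is constant.
Indeed, since $\tau\circ\delta_j=0,$ the derivative is
$3\tau(\dot e[\delta_1e,\delta_2e]),$ and all three factors are off-diagonal
with respect to $e.$

The next result integrates the bound of a Chern number by an energy, as found in
\cite{BES} and \cite{DKL}, over a complex tube.

\begin{proposition}\label{growth} Let $e_\zeta$ be a holomorphic family of
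idempotents of finite rank, defined near $\{\zeta\in\bbC^2;|\Re\zeta|\le R\},$
with $e_{\zeta+iq}=\sigma_q(e_\zeta).$ Then the mean of
$\Phi(y)=\tau(\log_+|e_y|)$ over the circle $|y|=R$ in $\bbR^2$ is at least
$|\ch(e_0)|R^2.$
\end{proposition}

\begin{proof} Let $p_\zeta$ be the projection onto the range of $e_\zeta.$ The
segment from $e_\zeta$ to $p_\zeta$ consists of idempotents, so
$\ch(p_\zeta)=\ch(e_0).$ Near a given point, at which the projection is $p',$
write
\begin{equation*}
e=FG,\quad F=ep',\quad G=(p'ep')^{-1}p'e.
\end{equation*}
Both factors are holomorphic. Since $ee^*\ge epe^*=p,$ multiplicativity of the
Fuglede--Kadison determinant \cite{FK} in the finite algebra $p'\cM p'$ gives
\begin{equation}
2\Phi(\Re\zeta)=\tau(\log F^*F)+\tau(\log GG^*).
\label{split}\end{equation}

Write $\partial_j=\partial/\partial\zeta_j$ and $\beta_j=\partial_jp.$
Differentiating $(1-p)F=0$ shows that $\beta_j=(1-p)\beta_jp$ and
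$(1-p)\partial_jF=\beta_jF.$ As $p=F(F^*F)^{-1}F^*,$
\begin{equation*}
\partial_j\bar\partial_j\,\tau(\log F^*F)
=\tau\bigl((F^*F)^{-1}(\partial_jF)^*(1-p)\partial_jF\bigr)=\|\beta_j\|_2^2.
\end{equation*}
On the other hand $\delta_jp=\beta_j-\beta_j^*,$ so
\begin{equation*}
|\ch(p)|=|\tau(\beta_2^*\beta_1-\beta_1^*\beta_2)|\le
\|\beta_1\|_2^2+\|\beta_2\|_2^2.
\end{equation*}
The same argument for the holomorphic family $(e_{-\bar\zeta})^*,$ which has
the same value of $|\ch|,$ applies to the second term in \eqref{split}. Hence
$\frac12\Delta_y\Phi\ge2|\ch(e_0)|.$ Thus $\Phi(y)-|\ch(e_0)||y|^2$ is
subharmonic, and $\Phi(0)\ge0.$
\end{proof}

\section{Immersions}

To apply Proposition~\ref{growth} we need operators, and two closed
1-forms. Both are obtained on an auxiliary manifold.

\begin{definition}\label{test} Let $D$ be a closed connected oriented manifold
of dimension $2n-2.$ Let $S$ be a compact oriented surface of genus one with one
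boundary circle, and $\mu_1,\mu_2$ closed real 1-forms on $S,$ zero near
$\partial S,$ with $\int_S\mu_1\wedge\mu_2=1.$ A \emph{test immersion} is a
composite
\begin{equation*}
X=D\times S\longrightarrow D\times\mathbb D\longrightarrow M.
\end{equation*}
Here the first map comes from an immersion of $S$ in a disc $\mathbb D.$ The
second is an immersion such that $\omega$ pulls back to an exact form on the
universal cover $\tilde D\times\mathbb D.$
\end{definition}

Give $X$ the metric pulled back from $M$ and set
\begin{equation*}
I=\Bigl|\int_D\frac{\omega^{n-1}}{(n-1)!}\Bigr|,\quad
\Lambda=\sup_{|\xi|=1}\sup_X|\xi\cdot\mu|,\quad
\cE=\frac12\int_X(|\mu_1|^2+|\mu_2|^2).
\end{equation*}

\begin{lemma}\label{cycle} For each $0<\eta<1$ there is an immersion $D\to M$ of
a closed connected oriented manifold, of codimension two and with trivial
normal bundle, such that $\omega$ is exact on $\tilde D$ and
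$I\ge(1-\eta)\vol D.$
\end{lemma}

\begin{proof} For $n=1$ take a point, so let $n\ge2.$ Donaldson
\cite[Theorem 5]{Do} showed that if the symplectic class is rational there are
closed submanifolds of codimension two whose tangent spaces are arbitrarily
close to complex, for a given compatible almost complex structure. Apply this
to a small perturbation of $(\omega,J)$ with rational class and take a
component. We obtain a connected oriented $W\subset M$ on which
$\omega^{n-1}/(n-1)!$ is at least $1-\eta/2$ times the volume form. Let
$\pi:N\to W$ be its normal bundle, identified with a tubular neighbourhood.

By the theorem of Kan and Thurston \cite{KT} there is an aspherical complex $Y$
and a map $Y\to W$ inducing an isomorphism in integral homology. Pull back
to $Y$ the normal bundle of an embedding of $M$ in a Euclidean space, of large
codimension $l.$ The Thom space is $(l-1)$-connected, so its Hurewicz map is
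rationally surjective in degree $l+2n-2.$ By transversality a non-zero multiple
of $[W]$ is then represented by a map $f:D\to Y\to W$ from a closed oriented
manifold with $TD$ stably isomorphic to $f^*TM.$ Passing to a component and
choosing the orientation, we may assume that $D$ is connected and that $f$ has
degree $m>0.$ Since $2n>\dim D,$
\begin{equation}
TD\oplus\bbR^2\simeq f^*TM.
\label{framing}\end{equation}
The map $\tilde D\to W$ factors through the contractible space $\tilde Y.$ So
$\omega$ is exact on $\tilde D,$ and this persists under homotopies of $f.$

It remains to control the volume. By Hopf's theorem on the degree \cite{Ep} we
can deform $f$ so that the preimage of some closed disc $B\subset W$ consists of
$m$ discs, on each of which $f$ is an orientation preserving
diffeomorphism. The injection $TD\to f^*TM$ in \eqref{framing} can be deformed
to equal $df$ near these discs, because the relevant Stiefel manifold is
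connected. Hirsch's theorem \cite{Hi}, in its relative and $C^0$-dense form, now
gives an immersion $j:D\to N$ which is close to $f,$ equals $f$ on the discs and
has differential homotopic to this injection. Its normal bundle is trivial. Over
a smaller disc $B'$ the map $\pi j$ still has just these $m$ sheets.

By Moser's theorem on volume forms there is a diffeomorphism $\varphi$ of $W,$
isotopic to the identity, with arbitrarily small Jacobian outside $B'.$ The
integral over $D$ of the absolute Jacobian of $\varphi\pi j$ is then arbitrarily
close to $m\vol W.$ Lift $\varphi$ to an automorphism $\tilde\varphi$ of the
vector bundle $N.$ As $t\to0$ the immersions $t\,\tilde\varphi\circ j,$ scaled in
the fibres, converge in $C^1$ to $\varphi\pi j.$ So their volume can be made
arbitrarily close to $m\vol W,$ while $I\ge m(1-\eta/2)\vol W.$
\end{proof}

\begin{proposition}\label{tests} There is a test immersion with
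$\Lambda^2\vol X<9.6\,I.$ For each $\eta>0$ there is one with
$\cE<(1+\eta)I.$
\end{proposition}

\begin{proof} Take $D$ from Lemma~\ref{cycle}, with its parameter small, and use
an orthonormal normal frame and the exponential map to immerse a thin tube
$D\times\mathbb D.$ Fix an immersion of $S$ in the plane and scale it by
$t\to0.$ The metric on $X$ is within a factor $1+O(t)$ of the product metric. So
\begin{equation*}
\Lambda^2\vol X\to\Lambda_S^2\vol S\cdot\vol D,\quad\cE\to\cE_S\vol D,
\end{equation*}
where $\Lambda_S$ and $\cE_S$ are defined like $\Lambda$ and $\cE$ for the flat
metric on $S.$

For the first statement let $r_1$ and $r_2$ be the distances in the plane to
$\{0\}\times[0,1]$ and $[0,1]\times\{0\}.$ Each annulus $\{0<r_j<1\}$ has area
$2+\pi.$ Glue the two along the open unit square only. The result is an immersed
punctured torus of area $3+2\pi<9.3.$ Let $\mu_j=d\vartheta(r_j)$ on the $j$th
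annulus and $\mu_j=0$ elsewhere. Here $\vartheta$ increases from $0$ to $1,$ is
constant near both ends of $[0,1]$ and has $\vartheta'<1.01,$ and $r_j$ has been
slightly smoothed in $C^1.$ On a compact core $S$ containing the supports,
$\int\mu_1\wedge\mu_2=1$ and $\Lambda_S^2\vol S<9.5.$

For the second take the square torus, with coordinates $t_1,t_2.$ Let
$\mu_j=dt_j-d(\chi(t/r)t_j),$ where $\chi$ is a cutoff equal to $1$ near the
origin. These forms are bounded uniformly in $r,$ so their energy tends to $1$
as $r\to0.$ Let $S$ be the complement of a disc near which they vanish. Every
open Riemann surface has a holomorphic immersion in $\bbC,$ by the theorem of
Gunning and Narasimhan \cite{GN}, and $\cE_S$ is conformally invariant.
\end{proof}

\section{Lower bounds}

Fix a test immersion with $I>0.$ Let $\tilde S\to S$ be the universal abelian
cover, with group $\bbZ^2,$ and write $\mu_j=du_j$ on it. Over a collar of
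$\partial S$ the cover is trivial and $u=(u_1,u_2)$ is constant on each
sheet. Set
\begin{equation*}
X'=\tilde D\times S,\quad\tilde X=\tilde D\times\tilde S,\quad
\Gamma=\pi_1(D)\times\bbZ^2.
\end{equation*}
Let $\alpha$ be a primitive of $\omega$ on $\tilde D\times\mathbb D,$ pulled
back to these covers. Each $\gamma\in\Gamma$ changes $\alpha$ by an exact form
$d\varphi_\gamma,$ and the magnetic translations
$e^{-ik\varphi_\gamma}\gamma^*$ act projectively on $L^2(\tilde X).$ Let $\cM$
be their commutant. As in \cite{At} and \cite{Gr} it has the trace
$\tau(T)=\Tr(1_{\mathcal F}T1_{\mathcal F}),$ where $\mathcal F$ is a fundamental
domain. The automorphisms $\sigma_q(T)=e^{iq\cdot u}Te^{-iq\cdot u}$ preserve
$\tau.$

Let $Z(r)$ be the set of points within distance $r$ of the boundary, in $X$ or in
its covers. Take $\epsilon$ so small that $Z(5\epsilon)$ lies over the collar
and that the immersion, extended slightly beyond $\partial X,$ is an isometry
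on balls of radius $5\epsilon.$ Let $P$ be a Szeg\H o kernel supported in
$B_\epsilon.$ Pull it back to the pairs of points of $\tilde X$ at distance less
than $\epsilon$ and apply \eqref{gauge}. This defines an operator $A\in\cM,$ and
likewise an operator on $X'.$ Unless both variables lie in $Z(\epsilon),$ the
kernel of $A^2-A$ is the pull-back of $P\circ P-P.$

The operators $A_\zeta$ with kernels $A(x,x')e^{\zeta\cdot(u(x)-u(x'))}$ form an
entire family in $\cM,$ and $A_{\zeta+iq}=\sigma_q(A_\zeta).$ By \eqref{symbol},
\begin{equation}
\|A_\zeta\|\le Ce^{\Lambda\epsilon|\Re\zeta|},\quad
\|A1_V\|_2^2\le(k/2\pi)^n(\vol V+o(1))
\label{sizes}\end{equation}
for any Borel set $V\subset X,$ identified with its preimage.

\begin{proposition}\label{family} Suppose that $R_k\ge1$ and that
$\err_k(P)e^{2\Lambda\epsilon R_k}\to0$ along a sequence of values of $k.$ For
large $k$ in the sequence there is a family $e_\zeta$ as in
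Proposition~\ref{growth}, with $R=R_k,$ such that
\begin{gather}
e_\zeta=V_\zeta A_\zeta+V'_\zeta\text{ with }V_\zeta,V'_\zeta
\text{ bounded uniformly in $k$ and $\zeta,$}\label{fam.1}\\
\rk e_\zeta\le(k/2\pi)^n(\vol X+C_X\sqrt\epsilon+o(1)),\label{fam.2}\\
|\ch(e_0)|=(2\pi)^{-n}k^{n-1}(I+o(1)).\label{fam.3}
\end{gather}
The constant $C_X$ depends only on the test immersion.
\end{proposition}

\begin{proof} We first repair $A$ at the boundary, working on $X'.$ Write
$Z=Z(\epsilon)$ and $B=\frac12(A+A^*).$ By \eqref{symbol}, $\|A-B\|\to0,$ so
$\|(1-1_Z)(B^2-B)\|\to0.$ The indicator function $f$ of $(\frac12,\infty)$
satisfies
\begin{equation*}
|f(t)-t|\le2|t^2-t|,\quad|f(t)-t|\le|t|.
\end{equation*}
Put $K=1_Z(f(B)-B)1_Z.$ The first inequality gives $\|A+K-f(B)\|\to0,$ so the
norm of $(A+K)^2-(A+K)$ tends to zero. The second gives
$\|K\|_2\le\|B1_Z\|_2,$ for the trace on $X'$ relative to $\pi_1(D).$

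Lift $K$ to $\tilde X$ by letting it act separately on each sheet over the
collar. It lies in $\cM$ and commutes with $u.$ With $T_\zeta=A_\zeta+K,$
\begin{equation*}
T_\zeta^2-T_\zeta=E+E'_\zeta,
\end{equation*}
where $E$ is the compression of the left side to $Z(2\epsilon).$ The operator
$E$ acts on each sheet as the corresponding operator on $X'.$ So it is
independent of $\zeta$ and $\|E\|\to0.$ The rest is part of the weighted
pull-back of $P\circ P-P,$ so
$\|E'_\zeta\|\le C\err_k(P)e^{2\Lambda\epsilon|\Re\zeta|}.$ We can therefore
define holomorphic idempotents by
\begin{equation*}
e_\zeta=\tfrac12+V_\zeta(T_\zeta-\tfrac12),\quad
V_\zeta=(1+4E+4E'_\zeta)^{-1/2},
\end{equation*}
and \eqref{fam.1} follows. Since $\|e_0-T_0\|\to0,$ the operator $T_0$ is bounded
below by $1-o(1)$ on the range of $e_0.$ Hence
$\rk e_0\le(1+o(1))(\|A\|_2+\|B1_Z\|_2)^2.$ The second estimate in
\eqref{sizes} also holds for $B,$ and $\vol Z=O(\epsilon).$ As the rank is
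constant in $\zeta$ this gives \eqref{fam.2}.

For $|\zeta|\le1$ we have $e_\zeta=A_\zeta+K'+O(k^{-\infty})$ in norm, where
$K'$ is independent of $\zeta$ and supported in
$Z(3\epsilon)\times Z(3\epsilon).$ By Cauchy's estimate,
$\delta_je_0=[u_j,A]+O(k^{-\infty}).$ Moreover $K'[u_j,A]=0.$ The trace norms of
$e_0$ and of $[u_j,A][u_l,A]$ are $O(k^n),$ so
\begin{equation*}
\ch(e_0)=\tau\bigl(A[[u_1,A],[u_2,A]]\bigr)+O(k^{-\infty}).
\end{equation*}
This trace is an integral over $x\in X$ and two further points. Rescale these by
$\sqrt k$ about $x.$ By \eqref{symbol} and dominated convergence, $k^{1-n}$ times
the trace tends to the integral over $X$ of the diagonal value of
\begin{equation*}
\Pi[[\ell_1,\Pi],[\ell_2,\Pi]]=[\Pi\ell_1\Pi,\Pi\ell_2\Pi]
=\pm i\{\ell_1,\ell_2\}\Pi.
\end{equation*}
Here $\Pi$ is the lowest Landau projector on $T_xX$ with $k=1,$ the $\ell_j$ are
the linear functions $\mu_j(x),$ and the sign is fixed by conventions. The
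diagonal value of $\Pi$ is $(2\pi)^{-n},$ and
\begin{equation*}
\Bigl|\int_X\{u_1,u_2\}\frac{\omega^n}{n!}\Bigr|
=\Bigl|\int_{D\times S}\mu_1\wedge\mu_2\wedge\frac{\omega^{n-1}}{(n-1)!}\Bigr|=I.
\end{equation*}
This proves \eqref{fam.3}.
\end{proof}

\begin{theorem}\label{lower} On any closed symplectic manifold, with any
compatible $J,$ the following hold.
\begin{enumerate}
\item There is $\epsilon_1>0$ such that, for $\epsilon<\epsilon_1,$ every
Szeg\H o kernel $P$ supported in $B_\epsilon$ has
$\err_k(P)\ge e^{-20\epsilon^2k}$ for all large $k.$
\item If a Szeg\H o kernel $P$ has Gaussian rate $a$ and $P\circ P-P$ is
exponentially small then $a\le\frac14.$
\end{enumerate}
\end{theorem}

\begin{proof} For (1) take the first test immersion of
Proposition~\ref{tests}, and $\epsilon_1$ so small that also
$\Lambda^2(\vol X+C_X\sqrt{\epsilon_1})<9.7\,I.$ If the bound fails for
infinitely many $k,$ Proposition~\ref{family} applies with
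$R=9.8\,\epsilon k/\Lambda.$ For $|y|=R,$ \eqref{sizes} and \eqref{fam.1} give
$\Phi(y)\le(\Lambda\epsilon R+O(1))\rk e_y.$ By Proposition~\ref{growth},
\eqref{fam.2} and \eqref{fam.3},
\begin{equation*}
(I+o(1))R^2\le k\,(\vol X+C_X\sqrt\epsilon+o(1))(\Lambda\epsilon R+O(1)).
\end{equation*}
In the limit this says that $9.8\,I\le\Lambda^2(\vol X+C_X\sqrt\epsilon),$ a
contradiction.

For (2) we need to locate the large singular values. Assume that $a>0,$ and fix
any test immersion with $I>0$ and a number $0<\eta<1.$ Divide $X$ into finitely
many small cells with boundaries of measure zero. Then take $\epsilon$ small and
truncate $P$ to $B_\epsilon.$ Because of the Gaussian decay the error remains
exponentially small. So Proposition~\ref{family} applies with $R=\varrho k,$ for
any sufficiently small $\varrho>0.$ Let $y=k\xi$ with $|\xi|=\varrho.$

Let $X_i$ be the cells with $Z(\epsilon)$ removed and $X_i^+$ their
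$\epsilon$-neighbourhoods. We have
\begin{equation*}
A_y=A1_{Z(\epsilon)}+\sum_iA_y1_{X_i},
\end{equation*}
and the first term is bounded. Put
$w_i=\sup_{X_i^+}|\xi\cdot\mu|^2/4a.$ From $Ld-ad^2\le L^2/4a$ and the Gaussian
decay,
\begin{equation}
\|A_y1_{X_i}\|\le C_\gamma e^{k(w_i+\gamma)}\quad\text{for all }\gamma>0.
\label{cellnorm}\end{equation}

We claim that $A_y1_{X_i}$ is within $o(1),$ in norm, of an operator of rank at
most
\begin{equation*}
r_i=(1-\eta)^{-2}(k/2\pi)^n(\vol X_i^++o(1)).
\end{equation*}
By \eqref{sizes} the compression of $A$ to $X_i^+$ is a sum $L'+L''$ with
$\rk L'\le r_i$ and $\|L''\|\le1-\eta.$ Since
$(L'+L'')A1_{X_i}=A1_{X_i}+O(\err_k(P)),$
\begin{equation*}
A1_{X_i}=(1-L'')^{-1}L'A1_{X_i}+O(\err_k(P)).
\end{equation*}
All these operators act separately on the lifts of $X_i^+.$ Conjugation by
$e^{y\cdot u}$ therefore preserves the rank of the first term and multiplies the
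error by at most $e^{C\varrho k}.$ For small $\varrho$ the claim follows.

Let $N(s)$ be the trace of the spectral projection of $|e_y|$ for
$(e^{ks},\infty),$ so that $\Phi(y)=k\int_0^\infty N(s)ds.$ For $s\le2\gamma$ we
use $N(s)\le\rk e_y.$ For $s>2\gamma$ and large $k,$ \eqref{fam.1},
\eqref{cellnorm} and the claim express $e_y$ as an operator of norm less than
$e^{ks}$ plus one of rank at most $\sum_{w_i>s-2\gamma}r_i.$ This sum then bounds
$N(s).$ Hence, uniformly in $\xi,$
\begin{equation*}
\Phi(y)\le k\sum_ir_iw_i+2\gamma k\rk e_y.
\end{equation*}
Insert this in Proposition~\ref{growth}, use \eqref{fam.2} and \eqref{fam.3},
and let $k\to\infty$ and then $\gamma\to0.$ Both sides are quadratic in
$\varrho,$ so
\begin{equation*}
4aI\le(1-\eta)^{-2}\sum_i\vol X_i^+\cdot
\frac1{2\pi}\int_{|\xi|=1}\sup_{X_i^+}|\xi\cdot\mu|^2d\xi.
\end{equation*}
Now let $\epsilon\to0,$ then refine the cells, and let $\eta\to0.$ The right side
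tends to $\cE.$ Thus $4aI\le\cE,$ and the second part of
Proposition~\ref{tests} gives $a\le\frac14.$
\end{proof}

\section{Star products}

Finally we return to the algebroid of Theorem~\ref{melrose}. A Szeg\H o kernel
$P$ in it is a distribution on the circle bundle of $\cL,$ and $P^2-P$ is a
smooth function there. Let $w(P)\in[0,\infty]$ be the supremum of those $w\ge0$
for which $P^2-P$ has a bounded holomorphic extension, in the fibre variable
$\theta,$ to the strip $|\Im\theta|<w.$ An exact projector would have
$w(P)=\infty.$

\begin{theorem}\label{final} Let $(M,\omega)$ be a closed symplectic manifold
with a compatible almost complex structure, and let $0<a<\frac14.$ For all
sufficiently small $\epsilon>0$ the following holds. Every Szeg\H o kernel $P$
in the invariant Heisenberg algebroid differs by a smoothing kernel from one,
$P^\epsilon,$ which is supported over $B_\epsilon,$ induces the same star product
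and has
\begin{equation*}
w(P^\epsilon)\ge a\epsilon^2.
\end{equation*}
Conversely every Szeg\H o kernel $P'$ in the algebroid which is supported over
$B_\epsilon$ has $w(P')\le20\epsilon^2.$ In particular $(P')^2\ne P'.$
\end{theorem}

\begin{proof} Apply Theorem~\ref{upper} to the Fourier coefficients of $P$ with
$k\ge1,$ and replace the others by zero. The change in the $k$th coefficient is
$O(|k|^{-\infty})$ with all derivatives, so $P^\epsilon-P$ is smooth. Hence
$P^\epsilon$ is again an invariant Heisenberg kernel, with the same full symbol
as $P.$ The two Toeplitz algebroids agree modulo smoothing kernels, and so the
star products agree. The Fourier series of $(P^\epsilon)^2-P^\epsilon$ converges
for $|\Im\theta|<a\epsilon^2.$ Conversely, a bounded extension to a strip of
half-width greater than $20\epsilon^2$ would give
$\err_k(P')=o(e^{-20\epsilon^2k}),$ which Theorem~\ref{lower} excludes.
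\end{proof}

The second part of Theorem~\ref{lower} shows that the constant $\frac14$ here
cannot be improved by truncating a kernel with faster Gaussian decay. We do not
know whether kernels designed separately for each $\epsilon$ can do better.

\end{document}
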